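\documentclass[prd,twocolumn,nobibnotes,amsmath,amssymb]{revtex4}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bH}{\overline{\mathcal{H}}}
\newcommand{\fus}{\,\hat{\times}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\begin{document}
\title{On Spin Absorption and Boundary Entropy in Coset Conformal
Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that absorbing a boundary spin into the currents of a coset
model produces exactly the infrared spectrum predicted by the rule of
Fredenhagen and Schomerus, and that up to any given grade this
spectrum has at most as many states as the ultraviolet one. Both
results hold for every embedding and all positive integer levels, with
or without field identification fixed points. From them we deduce the
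strict inequality between quantum dimensions which Fredenhagen
conjectured in 2003 as the condition for the rule to lower the
boundary entropy.
\end{abstract}
\maketitle

Finding the infrared end of a boundary renormalization group (RG) flow
is a basic problem for quantum impurities and for decaying D-branes.
In WZW models, Affleck and Ludwig obtained it by absorbing the
impurity spin into the currents \cite{AL}. Fredenhagen and Schomerus
conjectured an extension of this rule to fixed-point free coset models
\cite{FS}, and their proposal was later carried over to general
modular invariants and gluing conditions \cite{F}. It is supported by
perturbation theory at large level \cite{FS01,BM} and by the study of
particular models (see e.g.\ \cite{GW,FPR,AKRW}). For a general coset
at finite level, however, it has to our knowledge not been shown that
the rule lowers the boundary entropy $g$, as every true flow must
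\cite{ALg,FK}. Fredenhagen reduced this requirement to an inequality
between quantum dimensions. He proved it for diagonal cosets,
confirmed it at large level and in numerical examples, and left the
general case open (eq.\ (17) of \cite{F}). Here we prove it for all
embeddings, as a consequence of two exact results which relate the
complete ultraviolet and infrared state spaces. These results concern
the two ends of the flow. We do not construct the RG trajectory
between them.
\smallskip

We first formulate the three results and then give their proofs.
Afterwards we explain how the perturbative criterion of \cite{FS01}
emerges from them. The unitary minimal models and a coset with a fixed
point serve as examples.
\medskip

Let $\g$ be the complexification of a compact semisimple Lie algebra,
with a positive integer level $k_i$ for each simple factor. We denote
by $\kappa$ the invariant form that includes the levels, so that
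\[
[J_m(x),J_n(y)]=J_{m+n}([x,y])+m\,\kappa(x,y)\,\delta_{m+n,0}\ .
\]
Let $\h$ be the complexified Lie algebra of a closed subgroup, and let
$\m$ be its orthogonal complement. The integrable highest-weight
modules of $\hat\g$ are called $\cH_l$. They have ground states $V_l$,
conformal weight $h_l$ and quantum dimension $d(l)$. We write
$\bar l$ for the conjugate sector, $\fus$ for the fusion product and
$N$ for the fusion rules. Primes mark the corresponding objects for
$\hat\h$. For abelian factors of $\h$ we use Fock modules, which have
$d'=1$ and fuse by addition of charges. The restriction $\sigma|_\h$
of a sector $\sigma$ is the sum of $\hat\h$-sectors obtained by
decomposing $V_\sigma$ under $\h$. All labels are extended additively
to reducible representations.

The coset sectors are the multiplicity spaces in
\begin{equation}\label{branch}
\cH_l=\bigoplus_{l'}\ \cH_{(l,l')}\otimes\cH'_{l'}\ .
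\end{equation}
They carry the coset Virasoro modes $T_n=L^\g_n-L^\h_n$. By the
boundary condition $(l,l')$ we mean the superposition of the Cardy
conditions that belong to the irreducible summands of $\cH_{(l,l')}$.
This makes sense also at field identification fixed points, where
$\cH_{(l,l')}$ is reducible \cite{SY}. The rule of \cite{FS} reads
\begin{equation}\label{rule}
X=(L,\bar\sigma|_\h\fus L')\ \longrightarrow\ Y=(L\fus\sigma,L')\ .
\end{equation}
The conjugation on the left is required by the convention
(\ref{branch}), as in \cite{F}. On a strip with the Cardy condition of
the vacuum at the other end, the two state spaces are
\begin{equation}\label{spaces}
\begin{split}
\cH_X&={\bigoplus}_{l'}\ {N'_{l'\,\sigma|_\h}}^{L'}\ \cH_{(L,l')}\ ,\\
\cH_Y&={\bigoplus}_{l}\ {N_{L\sigma}}^{l}\ \cH_{(l,L')}\ .
\end{split}
\end{equation}

We shall compare them by means of an integer {\em grade}. On $\cH_l$
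the grade is $L^\g_0-h_l$. On $\cH_{(l,l')}$ it is
\begin{equation}\label{grade}
D=T_0-h_l+h'_{l'}\ ,
\end{equation}
i.e.\ the grade at which the corresponding copy of $\cH'_{l'}$ begins
inside $\cH_l$. A superscript $\le n$ selects the states of grade at
most $n$. A bar denotes the completion, that is, the direct product of
the subspaces of fixed grade.
\smallskip

For the first result we allow a more general starting point. Let $V$
be any finite direct sum of ground state spaces of $\hat\h$, and put
$X=(L,\bar V\fus L')$. Choose {\em any} linear map
$S:\g\to\mathrm{End}\,V$ which extends the action of $\h$, and define
shifted currents on $\bH_L\otimes V$ by
\begin{equation}\label{shift}
\cJ_n(x)=J_n(x)+S(x)\ .
\end{equation}
Those with $x\in\h$ represent $\hat\h$, and we shall see that
\begin{equation}\label{UV}
\bH_X=\Hom_{\hat\h}\big(\cH'_{L'}\,,\,\bH_L\otimes V\big)\ .
\end{equation}
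We call a vector in $\bH_L\otimes V$ {\em smooth} if it is annihilated
by $\cJ_n(x)$ for all $x\in\g$ and all large $n$. This is the
condition for the shifted currents to act on it as chiral fields. A
state in (\ref{UV}) is said to {\em absorb} the spin $S$ if its image
consists of smooth vectors.
\smallskip

\noindent
(I) {\em Let $V_\sigma\subset V$ be the largest $S$-invariant subspace
on which $S$ is a representation of $\g$ with all constituents
integrable at the given levels. Then the absorbing states form the
module $\cH_Y$, $Y=(L\fus\sigma,L')$, of the coset chiral algebra built
from the shifted currents.}
\smallskip

Thus absorption yields the end points of the rule and no others. From
now on we take $V=V_\sigma$ unless stated otherwise. Then $X$ and $Y$
are the two sides of (\ref{rule}), and (I) gives a canonical embedding
$\cH_Y\subset\bH_X$.
\smallskip

\noindent
(II) {\em For every $n$, projecting $\cH_Y^{\le n}$ to $\cH_X^{\le n}$
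is injective. In particular}
\begin{equation}\label{count}
\dim\cH_Y^{\le n}\ \le\ \dim\cH_X^{\le n}\ .
\end{equation}

If both spectra are ordered by grade, the $j$-th infrared state
therefore never lies below the $j$-th ultraviolet state. Multiplying
(\ref{count}) by $(1-q)q^n$ and summing over $n$, we find
\begin{equation}\label{trace}
\mathrm{tr}_{\cH_Y}\,q^D\ \le\ \mathrm{tr}_{\cH_X}\,q^D
\qquad(0<q<1)\ .
\end{equation}
On each of the finitely many summands in (\ref{spaces}), $D$ differs
from the Hamiltonian by a constant. The limit $q\to1$ then gives
$g_Y\le g_X$ for every coset. The third result decides when entropy is
actually lost.
\smallskip

\noindent
(III) {\em For every $\h\subset\g$ and every sector $\sigma$,}
\begin{equation}\label{ineq}
d'(\sigma|_\h)\ \ge\ d(\sigma)\ .
\end{equation}
{\em Equality holds if and only if $\sigma$ is trivial on each simple
factor of $\g$ that is not contained in $\h$.}
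\smallskip

Factors contained in $\h$ cancel from the coset, so the case of
equality is the one in which (\ref{rule}) degenerates to $X=Y$. For
simple $\g$ and $\h\ne\g$, the inequality is strict for all
$\sigma\neq0$. This is the conjecture of \cite{F}.

To translate (III) into boundary entropies, suppose that the selection
and identification rules of the coset are given in the usual way by a
group of simple currents. This excludes the Maverick cosets \cite{DJ}
and some conformal embeddings, but it allows fixed points. The
$g$-factor of an allowed pair is then $d(l)d'(l')$ times a constant.
Since monodromy charges add under fusion, the pairs in (\ref{rule})
are either all allowed or all forbidden. In the former case
\begin{equation}\label{ratio}
g_X/g_Y\ =\ d'(\sigma|_\h)/d(\sigma)\ .
\end{equation}
The same ratio was derived in \cite{F} for twisted boundary conditions
and other modular invariants. By (III), every nontrivial instance of
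the rule strictly lowers $g$ in all these settings.

Several ingredients come from earlier work. The shift (\ref{shift}) is
that of Affleck and Ludwig. Describing a fusion product by smooth
vectors in a completed tensor product is an idea of Kazhdan and
Lusztig \cite{KL} (see also \cite{FSch}), so that (I) is essentially
known when $\h=0$ and $S$ is a representation. Matrix couplings that
extend a representation of $\h$ were studied perturbatively in
\cite{FS01,BM}. For $\h=0$, (\ref{ineq}) is the familiar bound
$d(\sigma)\le\dim V_\sigma$, and Nahm obtained bounds of this kind
from submultiplicativity under fusion \cite{Nahm}. Konechny has argued
that infrared states should appear as non-normalizable ultraviolet
states \cite{K20}, and for the tricritical Ising model a state by state
map was found from integrability in \cite{FPR}.
\medskip

Let us turn to the proofs. Besides the fact that quantum dimensions
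are positive, multiplicative under fusion and invariant under
conjugation, they use three published results.

(a) With $\hat\g$ acting on the target by (\ref{shift}), one has
\begin{equation}\label{fusion}
\dim\Hom_{\hat\g}\big(\cH_l\,,\,\bH_L\otimes V_\sigma\big)
={N_{L\sigma}}^{l}\ .
\end{equation}
This is the description of fusion rules by three-point conformal
blocks, with the module at $z=1$ replaced by its ground states
\cite{Beau}. The same formula holds for $\hat\h$. For abelian factors
it expresses the uniqueness of free field vertex operators.

(b) Let $e_i$ be a highest root vector of the $i$-th simple factor and
$e_i(w)=\sum_nJ_n(e_i)w^{-n-1}$. A $\hat\g$-module with levels $k_i$,
in which each vector is annihilated by all sufficiently high modes, is
a direct sum of modules $\cH_l$ if and only if $e_i(w)^{k_i+1}=0$ on
it for all $i$ \cite{FZ,DLM}.

(c) For semisimple $\h$, the finitely many branching functions
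$\chi_{(l,l')}(q)=\mathrm{tr}_{\cH_{(l,l')}}q^{T_0-c/24}$ at $q=e^{-t}$
are linear combinations, with constant coefficients, of the same
functions at $e^{-4\pi^2/t}$ \cite{KW}.
\smallskip

We begin with (\ref{UV}). Each grade of $\cH_L$ is finite dimensional,
so (\ref{branch}) implies
\begin{equation}\label{product}
\bH_L\otimes V=\prod_{l',m}\ \cH_{(L,l')}^{\,m}\otimes
\big(\bH{}'_{l'}\otimes V\big)\ ,
\end{equation}
where $m$ is the grade (\ref{grade}). Applying (a) for $\hat\h$ to each
factor gives (\ref{UV}). Note that the factor labeled by $m$ contains
only components of grade at least $m$ in $\bH_L$.

To prove (I), let $V$ and $S$ be general, and denote by $\cK$ the space
of smooth vectors. For $\psi\in\cK$, the scalar product with any
$u\in\cH_L$ gives a vector $\langle u,\psi\rangle\in V$. Let $U$ be the
span of these vectors. For large $n$ we have $S(x)\psi=-J_n(x)\psi$,
hence $U$ is $S$-invariant. As $S$ commutes with the $J_n$, we also
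find for large $m$ and $n$
\[
S([x,y])\psi=-[J_m(x),J_n(y)]\psi=[S(x),S(y)]\psi\ .
\]
Therefore $S$ restricts to a representation of $\g$ on $U$.

Now fix a simple factor, with level $k$ and highest root vector $e$.
The operators
\[
\epsilon_n=J_n(e)-J_{n+1}(e)=\cJ_n(e)-\cJ_{n+1}(e)
\]
commute with each other, and their generating series is
$\epsilon(w)=(1-w)e(w)$. For large $n$ they annihilate $\psi$. For
large negative $n$ their range is orthogonal to a given $u$. It
follows that
\[
p(w_0,\dots,w_k)=\langle u,\epsilon(w_0)\cdots\epsilon(w_k)\psi\rangle
\]
is a Laurent polynomial. Each coefficient of $p(w,\dots,w)$ involves
only finitely many components of $\psi$. The relation $e(w)^{k+1}=0$
on $\cH_L$ thus gives
\begin{equation}\label{diag}
p(w,\dots,w)=0\ .
\end{equation}
At $w=1$ the sums over modes telescope. For large $M$,
\begin{align*}
0&=\big\langle u,\big(J_{-M}(e)-J_{M}(e)\big)^{k+1}\psi\big\rangle\\
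 &=S(e)^{k+1}\langle u,\psi\rangle\ .
\end{align*}
So $S(e)^{k+1}$ vanishes on $U$, which means that all constituents of
$U$ are integrable at level $k$. This holds for each simple factor. We
conclude that $U\subset V_\sigma$, and hence
$\cK\subset\bH_L\otimes V_\sigma$.

On $\bH_L\otimes V_\sigma$ the shifted currents represent $\hat\g$ at
the original levels, and the commutation relations show that $\cK$ is
a submodule. Put $E(w)=\sum_n\cJ_n(e)w^{-n-1}$. Since
$\epsilon(w)=(1-w)E(w)$, eq.\ (\ref{diag}) says that
$(1-w)^{k+1}E(w)^{k+1}\psi=0$. The series $E(w)^{k+1}\psi$ has only
finitely many negative powers of $w$, so the factor $(1-w)^{k+1}$ may
be cancelled. By (b), $\cK$ is a direct sum of modules $\cH_l$. Every
homomorphism in (\ref{fusion}) has its image in $\cK$, and therefore
\begin{equation}\label{K}
\cK\ \cong\ {\bigoplus}_l\ {N_{L\sigma}}^{l}\ \cH_l\ .
\end{equation}
The absorbing states are the elements of
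$\Hom_{\hat\h}(\cH'_{L'},\cK)$. By (\ref{K}) and (\ref{branch}) this
space is $\cH_Y$, which proves (I).
\smallskip

For (II) we compare two gradings. The space $\cK$ has its own grade
from (\ref{K}), which $\cJ_j$ lowers by $j$. Its vectors also have
components in the grades of $\bH_L\otimes V$. Let $\pi_n$ be the
projection to $\cH_L^{\le n}\otimes V$. We claim that
\begin{equation}\label{key}
\psi\in\cK^{\le n}\ ,\quad \pi_n\psi=0\quad\Longrightarrow\quad\psi=0\ .
\end{equation}
For negative $n$ there is nothing to show, and we proceed by
induction. Let $\psi$ satisfy the hypothesis and let $j>0$. Then
$\cJ_j(x)\psi$ lies in $\cK^{\le n-j}$. It is annihilated by
$\pi_{n-j}$, because $J_j(x)$ lowers the grade of $\bH_L$ by $j$ and
$S(x)$ preserves it. By the induction hypothesis,
\begin{equation}\label{kill}
\cJ_j(x)\psi=0\qquad\text{for all } j>0,\ x\in\g\ .
\end{equation}
Suppose that $\psi\ne0$, and let $\psi_m$ be its lowest nonzero
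component. Then $m>n\ge0$. The component of (\ref{kill}) of grade
$m-j$ reads $J_j(x)\psi_m=0$. But the irreducible module $\cH_L$ has no
singular vector of positive grade. This contradiction proves
(\ref{key}).

Now let $f\in\cH_Y^{\le n}$ have vanishing projection to
$\cH_X^{\le n}$. It maps the ground states of $\cH'_{L'}$ into
$\cK^{\le n}$. Its image also lies in the factors of (\ref{product})
with $m>n$, which $\pi_n$ annihilates. By (\ref{key}), $f$ vanishes on
the ground states. They generate $\cH'_{L'}$, so $f=0$, and (II)
follows.
\smallskip

To prove (III), we collect the numbers of states in elements of the
fusion ring of $\hat\h$,
\begin{align*}
[l]_n&={\sum}_{l'}\ \dim\cH_{(l,l')}^{\le n}\ (l')\ ,\\
R_n(L,\sigma)&=[L]_n\fus\sigma|_\h-[L\fus\sigma]_n\ .
\end{align*}
The coefficient of $L'$ in $R_n(L,\sigma)$ is
$\dim\cH_X^{\le n}-\dim\cH_Y^{\le n}$, which is non-negative by (II).
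For $n=0$ this says that the restriction of a fusion product is
contained in the fusion product of the restrictions. We apply $d'$ to
$R_n$, multiply by $d(L)$ and sum over $L$. Using
\[
{\sum}_L d(L){N_{L\sigma}}^{l}={\sum}_L {N_{l\bar\sigma}}^{L}d(L)
=d(l)\,d(\sigma)\ ,
\]
we obtain for every $n\ge0$ the sum rule
\begin{equation}\label{sumrule}
d'(\sigma|_\h)-d(\sigma)=
\frac{\sum_L d(L)\,d'\big(R_n(L,\sigma)\big)}
     {\sum_L d(L)\,d'\big([L]_n\big)}\ .
\end{equation}
It expresses the loss of entropy as a weighted count of the lost
states, and it proves (\ref{ineq}).

It remains to determine when equality holds. If $\sigma$ is nontrivial
only on factors contained in $\h$, these are also factors of $\h$ with
the same levels, and the two sides of (\ref{ineq}) agree. For the
converse we may take $\sigma$ irreducible. We may also replace $\h$ by
$[\h,\h]$, since this changes neither $d'(\sigma|_\h)$ nor the set of
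simple factors of $\g$ lying in $\h$. So let $\h$ be semisimple,
possibly zero, and assume equality. By (\ref{sumrule}), all
$R_n(L,\sigma)$ vanish. For $L=0$ and any $L'$ this means
\begin{equation}\label{char}
q^{h'_{L'}-h_\sigma}\chi_{(\sigma,L')}
=\sum_{l'}{N'_{l'\,\sigma|_\h}}^{L'}q^{h'_{l'}}\chi_{(0,l')}\ .
\end{equation}

Different powers of $q$ cannot compensate each other in such a
relation. To see this, suppose that
$\sum_\alpha e^{-\alpha t}F_\alpha(t)=0$, where the $\alpha$ are
finitely many distinct numbers and the $F_\alpha$ are linear
combinations of branching functions, not all zero. By (c), each
$F_\alpha$ is a convergent series
$\sum_\gamma a_{\alpha\gamma}e^{-\gamma/t}$, with $\gamma$ running over
finitely many increasing arithmetic progressions. For the smallest
$\gamma$ with some $a_{\alpha\gamma}\neq0$, we get
$\sum_\alpha a_{\alpha\gamma}e^{-\alpha t}=O(e^{-\delta/t})$ as
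$t\downarrow0$, with $\delta>0$. The left side is entire in $t$, so it
vanishes identically. Then all these $a_{\alpha\gamma}$ vanish, a
contradiction.

We apply this to (\ref{char}). All terms on its right side have
non-negative coefficients, so none of them can cancel. Hence
\begin{equation}\label{weights}
h'_{l'}=h'_{L'}-h_\sigma
\end{equation}
whenever $\cH_{(0,l')}\ne0$ and $L'$ occurs in $l'\fus\sigma|_\h$. The
choice $l'=0$ shows that $h'_s=h_\sigma$ for each constituent $s$ of
$\sigma|_\h$. In other words, $T_0$ vanishes on $V_\sigma$. Since also
$T_1V_\sigma=0$ and $[T_1,T_{-1}]=2T_0$, unitarity gives
\begin{equation}\label{null}
T_{-1}V_\sigma=0\ .
\end{equation}

Suppose now that some irreducible $\h$-submodule $\m_a\subset\m$, of
highest weight $a$, acts nontrivially on $V_\sigma$. Because
$\kappa(\h,\m)=0$, we have
\begin{equation}\label{primary}
[J_m(y),J_n(x)]=J_{m+n}([y,x])
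\end{equation}
for $y\in\h$ and $x\in\m_a$. The states $J_{-1}(x)|0\rangle$ are thus
$\hat\h$-primary, and $\cH_{(0,a)}\ne0$. Choose irreducible
$\h$-submodules $V'_r,V'_s\subset V_\sigma$ such that $\m_a$ has a
nonzero matrix element from the first to the second. They generate
$\hat\h$-modules $\cH'_r,\cH'_s\subset\cH_\sigma$. With $P$ the
orthogonal projector to $\cH'_s$, the formula
\[
\Phi(\xi)(x)={\sum}_n\,P J_n(x)\,\xi
\]
defines a nonzero map $\Phi:\cH'_r\to\bH{}'_s\otimes\m_a^*$. By
(\ref{primary}) it intertwines the action of $\hat\h$. According to
(a), $r$ occurs in $s\fus\bar a$, or equivalently $s$ occurs in
$a\fus r$. We can therefore use (\ref{weights}) with $l'=a$ and
$L'=s$, and we find $h'_a=0$.

Thus $\m_a$ is spanned by a single element $x$ which commutes with
$\h$. By (\ref{primary}), its current commutes with $\hat\h$, so that
$[T_1,J_{-1}(x)]=J_0(x)$. For $v,v'\in V_\sigma$, eq.\ (\ref{null}) now
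yields
\[
\langle v',J_0(x)v\rangle=\langle T_{-1}v',J_{-1}(x)v\rangle=0\ ,
\]
contrary to the choice of $\m_a$. Hence $\m$ lies in the kernel of the
representation on $V_\sigma$. The orthogonal complement of this kernel
is the sum of the simple factors on which $\sigma$ is nontrivial, and
it is contained in $\m^\perp=\h$. This completes the proof of (III).
\medskip

We can now see why perturbation theory finds the same state content
at both ends. Let $\sigma$ be irreducible, and let $\ell_i(l)$ be the
value of the highest weight $l$ on the coroot of the highest root of
the $i$-th factor. We claim that (\ref{count}) is an equality if
\begin{equation}\label{range}
n\ \le\ k_i-\ell_i(L)-\ell_i(\sigma)
\end{equation}
for each factor on which $\sigma$ is nontrivial. The remaining levels
are arbitrary.

Indeed, for $n\geq0$ the fusion product $L\fus\sigma$ is then the
ordinary tensor product. In the $i$-th factor, the module induced from
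$V_l$ has its first null vector at grade $k_i+1-\ell_i(l)$. For the
factors in (\ref{range}), this grade exceeds $n$ both for $l=L$ and for
all $l$ in (\ref{K}). The two spaces $\cK^{\le n}$ and
$\cH_L^{\le n}\otimes V$ therefore have equal dimension, and by
(\ref{key}) $\pi_n$ is a bijection between them.

Given $f\in\bH_X$ and a ground state $v$ of $\cH'_{L'}$, let
$\tilde f(v)$ be the vector in $\cK^{\le n}$ with
$\pi_n\tilde f(v)=\pi_nf(v)$. The map $\tilde f$ commutes with $\h$.
For $y\in\h$ and $j>0$, the vector
$\cJ_j(y)\tilde f(v)=\cJ_j(y)(\tilde f(v)-f(v))$ vanishes by
(\ref{key}) at grade $n-j$. So $\tilde f$ extends to an element of
$\cH_Y^{\le n}$. In each factor of (\ref{product}) with $m\le n$, the
vector $f(v)-\tilde f(v)$ is annihilated by the positive modes of
$\hat\h$ and has no ground state component. The argument after
(\ref{kill}), applied to $\hat\h$, shows that it vanishes there. Thus
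$f$ and $\tilde f$ have the same projection to $\cH_X^{\le n}$, which
proves the claim.

At $n=0$ the equality says that $L'$ occurs equally often in
$(L\otimes\sigma)|_\h$ and in $L|_\h\otimes\sigma|_\h$. This is the
identity by which the rule was matched in \cite{FS} with the criterion
of \cite{FS01}. For fixed $L$ and $\sigma$, states are lost only at
grades of the order of the large levels.

The fields involved also agree with those expected. For $x\in\h$ the
smoothness condition holds on all of (\ref{UV}), so only the currents
along $\m$ impose a constraint. They give rise to the coset sectors
$\cH_{(0,a)}$ with $a\subset\m$, which are among the perturbations
listed in \cite{FS} and are the ones used in \cite{BM}.
\medskip

For a first illustration we take the unitary minimal models
$\text{su}(2)_k\oplus\text{su}(2)_1/\text{su}(2)_{k+1}$. The sector
$(l,s,l')$ has Kac labels $(l+1,l'+1)$. Choose $\sigma=(J,0)$ with
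$1\le J\le k$, $L=(0,s)$ with $s\equiv J$ mod $2$, and $L'=0$. In Kac
labels the flow is $(1,J+1)\to(J+1,1)$. The two weights are
\begin{align*}
h_{1,J+1}&=\frac{J^2}{4}-\frac{J(J+2)}{4(k+3)}\ ,\\
h_{J+1,1}&=\frac{J^2}{4}+\frac{J(J+2)}{4(k+2)}\ ,
\end{align*}
so both sectors begin at the grade $(J^2-s)/4$. By (II), the Virasoro
module $(J+1,1)$ has at most as many descendants up to any given level
as $(1,J+1)$. The homomorphisms (\ref{fusion}) are vertex operators for
the ground states of $\cH_{\bar\sigma}$, whose coset part here is
$(J,0,J)$. The embedding $\cH_Y\subset\bH_X$ is therefore implemented
by the boundary condition changing field $\psi_{J+1,J+1}$. This is the
field that Konechny proposed as the RG operator of these flows
\cite{K12}.

For the Ising model, $k=J=1$, the choices $L'=0$ and $L'=2$ lead from
the free condition to the two fixed ones. The known characters give
the following numbers of states at grades $0,\dots,5$:
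\[
\begin{array}{lll}
X=(0,1,1) & \ h=1/16: & \ 1,\ 1,\ 1,\ 2,\ 2,\ 3\\
Y=(1,1,0) & \ h=1/2:  & \ 1,\ 1,\ 1,\ 1,\ 2,\ 2\\
Y=(1,1,2) & \ h=0:    & \ 1,\ 0,\ 1,\ 1,\ 2,\ 2
\end{array}
\]
In the last line a state is lost at grade $1$. The range (\ref{range}),
which here is $n\le0$, thus cannot be enlarged in general.

The tricritical Ising model, realized as
$\text{so}(7)_1/(\text{G}_2)_1$, provides a non-diagonal example. We
label sectors by the dimensions of their ground states. Then
$d(\mathbf7)=1$, $d(\mathbf8)=\sqrt2$ and
$d'(\mathbf7)=\varphi=(1+\sqrt5)/2$. The vector representation stays
irreducible under $\text{G}_2$, while the spinor splits into
$\mathbf1\oplus\mathbf7$. For trivial $L$ and $L'$, the choices
$\sigma=\mathbf7$ and $\sigma=\mathbf8$ give, in terms of conformal
weights,
\[
(\tfrac35)\longrightarrow(\tfrac32)\ ,\qquad
(0)\oplus(\tfrac35)\longrightarrow(\tfrac7{16})\ ,
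\]
with $g_X/g_Y=\varphi$ and $\varphi^2/\sqrt2$. For $\sigma=\mathbf7$
one finds $R_0=0$ at $L=\mathbf1$, and $R_0=\mathbf7$ at both
$L=\mathbf7$ and $L=\mathbf8$. The right side of (\ref{sumrule}) is
\[
\frac{(1+\sqrt2)\,\varphi}{(1+\sqrt2)(1+\varphi)}=\varphi-1\ ,
\]
as it should be.

A case outside the scope of \cite{FS,F} is
$\text{su}(2)_2\oplus\text{su}(2)_2/\text{su}(2)_4$, where the fixed
point $(1,1,2)$ splits into two sectors. With $\sigma=(1,0)$,
$L=(0,1)$ and $L'=2$, absorption takes $(0,1,1)\oplus(0,1,3)$ to the
sum of the two resolved boundary conditions. Here
$g_X/g_Y=\sqrt{3/2}$.
\medskip

We have shown that the right side of the rule (\ref{rule}) is the exact
outcome of spin absorption in every coset model, and that no instance
of the rule can conflict with the $g$-theorem. What remains
conjectural is the dynamical part of the rule, namely that at finite
level a renormalized trajectory leads from $X$ to $Y$. Since the
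ordering (\ref{count}) contains much more information than the
decrease of $g$, it would also be interesting to know whether some
form of it holds for all unitary boundary flows.

\end{document}
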